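\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\hs}{\mathfrak{s}}
\newcommand{\pd}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Mixing for the Degenerately Forced Boussinesq Equations\\
via Compactness of the Markov Semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of F\"oldes, Glatt-Holtz, Richards and Thomann on unique
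ergodicity, exponential mixing and limit theorems for the two-dimensional Boussinesq equations with
white noise on four temperature modes. The main step shows that the time-one Markov operator is
compact on a weighted space of $C^1$ observables. This follows from a weak limit and a Gaussian
integration by parts along deterministic directions, once the derivative of the solution with respect
to the noise is known to have dense range. The spectral gap then comes from a maximum principle.
The proof needs no estimate on the Malliavin matrix, and it constructs no control and no coupling.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns a viscous, heat conducting, incompressible fluid on the torus
$\mathbb T^2=\RR^2/(2\pi\ZZ)^2$ which is heated at random. Its velocity $\mathbf u$, pressure $p$ and
temperature $\theta$ obey the Boussinesq system
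\begin{align}
 &\pd_t\mathbf u+\mathbf u\cdot\nabla\mathbf u=-\nabla p+\nu_1\Delta\mathbf u+(0,g)^T\theta,
 \qquad \nabla\cdot\mathbf u=0, \label{eq:B1}\\
 &d\theta+\mathbf u\cdot\nabla\theta\,dt=\nu_2\Delta\theta\,dt+\sum_{i=1}^4\sigma_i\,dW^i. \label{eq:B2}
\end{align}
Here $\nu_1,\nu_2>0$ and $g\ne0$, the $W^i$ are independent Brownian motions, and
\[
 \sigma_1=\alpha_1\cos x_1,\quad \sigma_2=\alpha_2\sin x_1,\quad
 \sigma_3=\alpha_3\cos x_2,\quad \sigma_4=\alpha_4\sin x_2,\qquad \alpha_i\neq0 .
\]
Our purpose is to give a simple proof of the following result. Its precise form is
Theorem~\ref{thm:main}.

\begin{Thm}[F\"oldes, Glatt-Holtz, Richards, Thomann \cite{FGRT}]\label{thm:intro}
For mean-zero data, \eqref{eq:B1}--\eqref{eq:B2} has exactly one invariant probability measure. It is
ergodic and exponentially mixing, and time averages of observables satisfy a law of large numbers and a
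central limit theorem.
\end{Thm}

\subsection{Background and Earlier Work}

For the Navier--Stokes equations forced on a few modes, E and Mattingly \cite{EM} computed the relevant
Lie brackets, and Mattingly and Pardoux \cite{MP} proved that the Malliavin matrix is non-degenerate.
Hairer and Mattingly \cite{HM06,HM08,HM11} then obtained unique ergodicity and a spectral gap. Their
method bounds the Malliavin matrix from below on cones, builds an anticipating control from its
regularized inverse, and estimates the Skorokhod integral of this control. The resulting gradient bound
is fed into a coupling argument.

The proof in \cite{FGRT} follows this plan and meets a further obstacle. The brackets reach the vorticity
directions only up to error terms that depend on the solution. These errors have to be moved to high
frequencies, with constants tracked through an unbounded number of brackets. The covariance bounds
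obtained in this way are still the input to recent work on the model, such as \cite{WHZ}.

It has since been understood that a qualitative hypothesis can replace such bounds. Kuksin, Nersesyan and
Shirikyan \cite{KNS} derive exponential mixing for bounded noise from approximate controllability of the
linearized equation. Peng, Zhai and Zhang \cite{PZZ} and Punshon-Smith and Rosati \cite{PSR} use
compactness to make an almost sure non-degeneracy statement uniform. Closest to the present paper are the
criteria of Liu and Lu \cite{LL} and of Liu, Lu and Shi \cite{LLS} for Gaussian noise, in which the only
hypoellipticity assumption is that the Malliavin derivative has dense range. There the compact part of
the linearized flow is approximately cancelled by finitely many Cameron--Martin directions. In
\cite{LLS}, for instance, these directions are selected measurably, smoothed, made uniform by a covering
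argument, and then turned into a coupling. These criteria also apply to equations without parabolic
smoothing, which our argument does not.

\subsection{Compactness in Place of Control}

We also start from dense range, but we use it in dual form: a vector orthogonal to the range is zero.
Then nothing has to be cancelled, selected or coupled.

Let $U_1$ be the solution at time one and let $A$ be its derivative with respect to the noise. Suppose
that observables $\psi_n$ tend to zero pointwise while their gradients stay bounded. The random vectors
$\nabla\psi_n(U_1)$ then have a weak limit point $G$. Integration by parts along a fixed deterministic
direction $h$ shows that $\ip{G}{Ah}=0$ almost surely. Since $A$ has dense range, $G=0$, and therefore
$\nabla P_1\psi_n\to0$. Parabolic smoothing and dissipation make this convergence uniform in a weighted
norm, which says that $P_1$ is a compact operator. To get a spectral gap it remains to exclude
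non-constant eigenfunctions with eigenvalue on or outside the unit circle. For this it is enough that the
unforced flow tends to zero.

The qualitative viewpoint also removes the obstacle met in \cite{FGRT}. A linear functional that
vanishes \emph{exactly} on the temperature directions vanishes on all the error terms, so these never
have to be written down. The price is that we obtain no explicit value for the mixing rate.

To our knowledge the compactness of $P_1$, and its use as a replacement for the control and coupling
steps, are new in this setting. The other ingredients are borrowed. The weighted energy and the choice
of brackets come from \cite{FGRT}, and the space of observables comes from \cite{HM08}. The use of
Brownian roughness to separate terms in a non-adapted identity goes back to \cite{MP}. The weak limit
argument is a variant of the classical proof that the Malliavin derivative is closable; see \cite{BH}.
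Deducing mixing from compactness properties of a Markov operator is an old method \cite{HeHe}, as is the
martingale proof of the central limit theorem \cite{GL,Bh}. None of the results of the papers on
stochastic PDEs cited above is used in the proof.

\subsection{Plan of the Paper}

Section~\ref{sec:setting} states the main theorem and derives the spectral gap from the compactness of
$P_1$. Section~\ref{sec:compact} reduces compactness to the dense range property, which is proved in
Section~\ref{sec:brackets}. Section~\ref{sec:mixing} completes the proof of the theorem.
Appendix~\ref{sec:app} proves the standard energy estimates that we use.

\section{Functional Setting and the Main Result}\label{sec:setting}

We use the vorticity $\omega=\nabla^\perp\cdot\mathbf u$, where $\nabla^\perp=(-\pd_2,\pd_1)$, and we
write $b(f,h)=(\nabla^\perp\Delta^{-1}f)\cdot\nabla h$. Let $H^s$ be the space of pairs
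$U=(\omega,\theta)$ of real mean-zero functions with the norm
\[
 \|U\|_s^2=\frac{\nu_1\nu_2}{g^2}\|(-\Delta)^{s/2}\omega\|_{L^2}^2+\|(-\Delta)^{s/2}\theta\|_{L^2}^2 .
\]
The phase space is $H=H^0$, with norm $\|\cdot\|$ and inner product $\ip\cdot\cdot$. Put
\[
 \Lambda U=(\nu_1\Delta\omega+g\pd_1\theta,\ \nu_2\Delta\theta),\qquad
 B(U,\tilde U)=(b(\omega,\tilde\omega),\ b(\omega,\tilde\theta)),\qquad F(U)=\Lambda U-B(U,U),
\]
and define $\sigma:\RR^4\to H$ by $\sigma z=(0,\sum_i z_i\sigma_i)$. The system becomes
\begin{equation}\label{eq:SPDE}
 dU=F(U)\,dt+\sigma\,dW,\qquad U_0=v\in H .
\end{equation}
We set $\kappa=\min\{\nu_1,\nu_2\}$, $\hs=\|\sigma\|_{HS}^2$ and $\eta_0=\kappa/(8\hs)$. Constants may
depend on $\nu_1,\nu_2,g$ and the $\alpha_i$ without further mention.

Since the noise is additive, \eqref{eq:SPDE} can be solved for each path $w$ in
$\Omega_T=\{w\in C([0,T];\RR^4):w(0)=0\}$. Let $\XX_T=L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$, which embeds in
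$C([0,T];H)$. The linearization of $F$ along a solution is
\[
 L_t\rho=\Lambda\rho-B(U_t,\rho)-B(\rho,U_t).
\]
We denote by $J_{s,t}\xi$ the solution at time $t$ of $\pd_t\rho=L_t\rho$, $\rho_s=\xi$, and we put
\[
 Ah=\int_0^1J_{s,1}\,\sigma h(s)\,ds,\qquad h\in L^2(0,1;\RR^4).
\]
The operators $J_{s,t}$ and $A$ depend on $(v,w)$. The next two statements are standard. They are proved
in Appendix~\ref{sec:app}.

\begin{Prop}\label{prop:wp}
For $v\in H$ and $w\in\Omega_T$ there is a unique $U=U(v,w)$ such that $\bar U=U-\sigma w$ lies in
$\XX_T$ and solves $\pd_t\bar U=F(U)$, $\bar U_0=v$. Moreover:
\begin{itemize}
\item[(a)] $\bar U\in C^1((0,T];H^m)$ for every $m$, and $\|U_t(v,0)\|\le e^{-\kappa t/2}\|v\|$.
\item[(b)] $J_{s,t}$ is a strongly continuous evolution family on $H$, and
\[
 \|J_{s,t}\|\le\Gamma_t:=\exp\Big(C_0\int_0^t\|U_r\|_1^{4/3}dr\Big)
\]
for a constant $C_0$ independent of $v$, $w$ and $T$.
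\item[(c)] The map $(v,w)\mapsto U_t(v,w)$ is $C^1$ from $H\times\Omega_T$ to $H$. Its derivative in
$v$ is $J_{0,t}$. The derivative of $U_1$ in $w$, in the direction $\int_0^\cdot h\,ds$, is $Ah$.
\item[(d)] If $v_n\rightharpoonup v$ and $\xi_n\rightharpoonup\xi$ weakly in $H$, then for every
$w\in\Omega_1$ and every $h$ we have, strongly in $H$,
\[
 U_1(v_n,w)\to U_1(v,w),\quad J_{0,1}(v_n,w)\xi_n\to J_{0,1}(v,w)\xi,\quad A(v_n,w)h\to A(v,w)h .
\]
\end{itemize}
\end{Prop}

Taking $w=W$ gives the solution of \eqref{eq:SPDE}. By uniqueness and (c),
$P_t\phi(v)=\E\,\phi(U_t(v,W))$ is a Feller Markov semigroup. Let $V_\eta(v)=\exp(\eta\|v\|^2)$.

\begin{Lem}\label{lem:mom}
For $0<\eta\le\eta_0$, $p\ge1$ and $v\in H$,
\begin{align}
 P_tV_\eta(v)&\le2\exp(\eta e^{-\kappa t/2}\|v\|^2), && t\ge0, \label{eq:lyap}\\
 \E\big[V_\eta(U_t)\,\Gamma_t^p\big]&\le C(\eta,p)\exp(\eta e^{-\kappa t/2}\|v\|^2), && 0\le t\le1,
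 \label{eq:jac}\\
 \kappa\,\E\int_0^t\|U_s\|_1^2\,ds&\le\|v\|^2+\hs t, && t\ge0. \label{eq:H1}
\end{align}
\end{Lem}

\subsection{Observables and the Main Theorem}

For $\Phi\in C^1(H)$, $\eta>0$ and $a\in\{1,2\}$ let
\[
 \|\Phi\|_{\eta,a}=\sup_{v\in H}\ e^{-\eta\|v\|^a}\big(|\Phi(v)|+\|\nabla\Phi(v)\|\big).
\]
We abbreviate $\|\Phi\|_\eta=\|\Phi\|_{\eta,2}$, and $\OO_\eta$ denotes the Banach space of complex
valued $\Phi\in C^1(H)$ for which this norm is finite. We write $\mu(\Phi)=\int\Phi\,d\mu$.

\begin{Thm}\label{thm:main}
The semigroup $P_t$ has a unique invariant probability measure $\mu_*$, which is ergodic for each $P_t$
with $t>0$. Let $0<\varsigma<\eta_0/8$ and $a\in\{1,2\}$. There are constants $C,\gamma>0$, depending on
$\varsigma$, such that the following hold for every $v\in H$ and every real $\Phi\in C^1(H)$ with
$\|\Phi\|_{\varsigma,a}<\infty$.
\begin{itemize}
\item[(i)] (Mixing) For all $t\ge0$,
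\[
 |P_t\Phi(v)-\mu_*(\Phi)|\le C\exp(-\gamma t+\varsigma\|v\|^a)\,\|\Phi\|_{\varsigma,a}.
\]
\item[(ii)] (Law of large numbers) Let $S_T=\int_0^T(\Phi(U_t)-\mu_*(\Phi))\,dt$. Then $S_T/T\to0$ in
mean square, and hence in probability.
\item[(iii)] (Central limit theorem) The limit $\Sigma^2=\lim_{T\to\infty}T^{-1}\E S_T^2$ exists and does
not depend on $v$, and $S_T/\sqrt T$ converges in law to $N(0,\Sigma^2)$.
\end{itemize}
\end{Thm}

\begin{Rmk}
The main theorem of \cite{FGRT} is stated in the arXiv version with the weight $a=1$, while its proof
works with $a=2$. We therefore treat both. As usual, $N(0,0)$ means the point mass at zero.
\end{Rmk}

\subsection{From Compactness to a Spectral Gap}

The following proposition is the core of the paper. It is proved in Sections~\ref{sec:compact}
and~\ref{sec:brackets}.

\begin{Prop}\label{prop:compact}
Let $0<\eta\le\eta_0/4$. The operators $P_t$, $0\le t\le1$, are uniformly bounded on $\OO_\eta$, and
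$P_1$ is compact on $\OO_\eta$.
\end{Prop}

To use it we need to know the eigenfunctions whose eigenvalues have modulus at least one.

\begin{Lem}\label{lem:eig}
Let $0<\eta\le\eta_0$. If $\phi\in\OO_\eta$ and $P_1\phi=\lambda\phi$ with $|\lambda|\ge1$, then $\phi$
is constant.
\end{Lem}

\begin{proof}
We show that $\phi\not\equiv0$ forces $\lambda=1$ and $\phi(0)\ne0$. This is enough, because
$\phi-\phi(0)$ then solves the same equation and vanishes at $0$.

We have $|\phi|\le|\lambda|^{-n}\|\phi\|_\eta P_nV_\eta$, and $\limsup_nP_nV_\eta\le2$ pointwise by
\eqref{eq:lyap}. Hence $|\lambda|=1$ and $M=\sup|\phi|$ is finite. By Proposition~\ref{prop:wp}(d) and
bounded convergence, $\phi=\lambda^{-1}P_1\phi$ is weakly sequentially continuous. So $|\phi|$ attains
its maximum $m$ over the closed ball $\{V_\eta\le4\}$ at some point $v_*$. By Markov's inequality,
\[
 |\phi|\le P_n|\phi|\le m+\tfrac14(M-m)P_nV_\eta .
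\]
Letting $n\to\infty$ gives $M\le(m+M)/2$. Therefore $|\phi(v_*)|=M$.

The random variable $\phi(U_n(v_*,W))$ lies in the disc of radius $M$, and its mean
$\lambda^n\phi(v_*)$ lies on the boundary. It is therefore almost surely equal to its mean. It depends
continuously on the path, and Wiener measure has full support in $\Omega_n$, so the equality also holds
for the zero path. By Proposition~\ref{prop:wp}(a),
\[
 \lambda^n\phi(v_*)=\phi(U_n(v_*,0))\longrightarrow\phi(0)\qquad(n\to\infty).
\]
Thus $|\phi(0)|=M>0$. Also $\lambda^n$ has a non-zero limit, so $\lambda=1$.
\end{proof}

By \eqref{eq:H1} the time averages of the laws of $U_t$ are tight in $H$, so the Krylov--Bogoliubov
argument yields an invariant probability measure. Fix one and call it $\mu_*$. For $\eta\le\eta_0$ and
$R>0$, invariance gives $\mu_*(R\wedge V_\eta)\le\mu_*(R\wedge P_tV_\eta)$. Letting $t\to\infty$ with
\eqref{eq:lyap}, and then $R\to\infty$, we find $\mu_*(V_\eta)\le2$.

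Now let $\eta\le\eta_0/4$. The subspace $\{\phi\in\OO_\eta:\mu_*(\phi)=0\}$ is closed and invariant, and
it contains no non-zero constant. On it $P_1$ is compact and, by Lemma~\ref{lem:eig}, has no eigenvalue
of modulus at least one. The non-zero spectrum of a compact operator consists of eigenvalues, so the
spectral radius of this restriction is less than one. Since $P_t$ is uniformly bounded for $t\le1$, there
are $C,\gamma>0$, depending on $\eta$, with
\begin{equation}\label{eq:gap}
 \|P_t\phi-\mu_*(\phi)\|_\eta\le Ce^{-\gamma t}\|\phi\|_\eta,\qquad\phi\in\OO_\eta,\quad t\ge0 .
\end{equation}

\section{Compactness of the Markov Operator}\label{sec:compact}

In this section we prove Proposition~\ref{prop:compact}. The degeneracy of the noise is handled by the
following fact, whose proof is given in Section~\ref{sec:brackets}.

\begin{Prop}\label{prop:dense}
For almost every Brownian path $w\in\Omega_1$ and every $v\in H$, the range of $A(v,w)$ is dense in $H$.
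\end{Prop}

Fix $0<\eta\le\eta_0/4$. It suffices to consider real observables. Let $\phi\in\OO_\eta$ and $t\le1$.
For each path the map $v\mapsto\phi(U_t)$ is $C^1$. Its value and its gradient
$J_{0,t}^*\nabla\phi(U_t)$ are bounded by $\|\phi\|_\eta V_\eta(U_t)\Gamma_t$. By \eqref{eq:jac} this
quantity is bounded in $L^2$, uniformly for $v$ in bounded sets. Hence the expected gradient is
continuous in $v$, by Vitali's theorem, and it is the gradient of $P_t\phi$, by Fubini's theorem along
segments. Thus $P_t\phi\in C^1(H)$ and
\begin{gather}
 \ip{\nabla P_t\phi(v)}{\xi}=\E\ip{\nabla\phi(U_t)}{J_{0,t}\xi},\label{eq:grad}\\
 |P_t\phi(v)|+\|\nabla P_t\phi(v)\|\le C\|\phi\|_\eta\exp(\eta e^{-\kappa t/2}\|v\|^2).\label{eq:gain}
\end{gather}
This proves the first assertion of Proposition~\ref{prop:compact}.

We shall integrate by parts only in the following elementary way. For a step function
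$h:[0,1]\to\RR^4$, let $W(h)=\int_0^1h\cdot dW$, which is a continuous linear functional of the path.
Let $D_h$ be the derivative on $\Omega_1$ in the direction $\int_0^\cdot h\,ds$. If $Y\in C^1(\Omega_1)$
and both $Y$ and $D_hY$ are square integrable, then
\begin{equation}\label{eq:ibp}
 \E\,D_hY=\E\,[Y\,W(h)].
\end{equation}
Indeed, we may assume $\|h\|_{L^2}=1$. Then $W=W'+W(h)\int_0^\cdot h\,ds$, where $W'$ is independent of
the standard Gaussian $W(h)$. Conditionally on $W'$, \eqref{eq:ibp} is integration by parts on the real
line.

\begin{Lem}\label{lem:key}
If $\|\psi_n\|_\eta\le1$ and $\psi_n\to0$ pointwise on $H$, then $\|P_1\psi_n\|_\eta\to0$.
\end{Lem}

\begin{proof}
Suppose not. Along a subsequence there are $\delta>0$, points $v_n$ and unit vectors $\xi_n$ with
\begin{equation}\label{eq:contra}
 |P_1\psi_n(v_n)|+\ip{\nabla P_1\psi_n(v_n)}{\xi_n}\ge\delta V_\eta(v_n)\ge\delta .
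\end{equation}
Since $e^{-\kappa/2}<1$, \eqref{eq:gain} shows that $(v_n)$ is bounded. We may therefore assume that
$v_n\rightharpoonup v$ and $\xi_n\rightharpoonup\xi$. Let $X_n,J_n,A_n$ denote $U_1,J_{0,1},A$ evaluated
at $(v_n,W)$, let $X,J,A$ denote the same objects at $(v,W)$, and put $G_n=\nabla\psi_n(X_n)$.

\emph{Step 1: passing to the limit.}
Fix a step function $h$. Because $4\eta\le\eta_0$, \eqref{eq:jac} shows that $\psi_n(X_n)$, $G_n$,
$J_n\xi_n$ and $A_nh$ have bounded fourth moments. For every path, Proposition~\ref{prop:wp}(d) gives
$X_n\to X$. The $\psi_n$ are uniformly Lipschitz on balls, so $\psi_n(X_n)\to0$. The limits
\begin{equation}\label{eq:limits}
 \psi_n(X_n)\to0,\qquad J_n\xi_n\to J\xi,\qquad A_nh\to Ah
\end{equation}
thus hold for every path, and hence in mean square. After passing to a further subsequence, chosen
independently of $h$, we also have $G_n\rightharpoonup G$ weakly in $L^2(\Omega_1;H)$. By
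\eqref{eq:grad}, the left side of \eqref{eq:contra} equals $|\E\psi_n(X_n)|+\E\ip{G_n}{J_n\xi_n}$, and
this converges to $\E\ip G{J\xi}$. We obtain a contradiction by showing that $G=0$.

\emph{Step 2: the weak limit vanishes.}
Let $k$ be another step function. Apply \eqref{eq:ibp} to $Y=\psi_n(X_n)e^{iW(k)}$. Since
$D_hX_n=A_nh$, we get
\[
 \E\big[e^{iW(k)}\ip{G_n}{A_nh}\big]=\E\big[\psi_n(X_n)\,e^{iW(k)}\big(W(h)-i(h,k)_{L^2}\big)\big].
\]
By \eqref{eq:limits} the right side tends to zero and the left side tends to
$\E[e^{iW(k)}\ip G{Ah}]$. So this last expectation vanishes for every $k$. In other words, all
finite-dimensional marginals of the finite signed measure $\ip G{Ah}\,d\mathbb P$ on $\Omega_1$ have
zero Fourier transform. Hence $\ip G{Ah}=0$ almost surely. Letting $h$ run through a countable dense
subset of $L^2(0,1;\RR^4)$, we see that $G$ is almost surely orthogonal to the range of $A$. By
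Proposition~\ref{prop:dense}, $G=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
Only compactness remains. Let $\|\phi_n\|_\eta\le1/2$. These functions are uniformly bounded and
uniformly Lipschitz on balls, and $H$ is separable, so we may assume that they converge pointwise. For
any $n_j,m_j\to\infty$, Lemma~\ref{lem:key} applies to $\phi_{n_j}-\phi_{m_j}$. Therefore $(P_1\phi_n)$
is a Cauchy sequence in $\OO_\eta$.
\end{proof}

\section{Lie Brackets and Density of the Range}\label{sec:brackets}

We now prove Proposition~\ref{prop:dense}. The argument is deterministic, apart from the following
property of the path.

\begin{Lem}\label{lem:rough}
Almost every Brownian path $w$ has this property: if $t\in(0,1)$ is rational, $c\in\CC^4$, and
$c\cdot w$ is differentiable at $t$, then $c=0$.
\end{Lem}

\begin{proof}
Fix $t$. For large $n$ the vectors $z_n=2^{n/2}\big(w(t+2^{1-n})-w(t+2^{-n})\big)$ are independent
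standard Gaussians. So, almost surely, every point of $\RR^4$ is a cluster point of $(z_n)$. If
$c\cdot w$ is differentiable at $t$, then $c\cdot z_n=O(2^{-n/2})$, and hence $c=0$.
\end{proof}

Fix such a path $w$, a point $v\in H$, and a vector $\zeta\in H$ orthogonal to the range of $A(v,w)$. We
must show that $\zeta=0$. Write $U(v,w)=(\omega,\theta)$ and
\[
 \ell_t(f)=\ip\zeta{J_{t,1}f}.
\]
We extend $\ell_t$, $L_t$ and $b$ complex linearly. Let $e_j=e^{ij\cdot x}$, $j^\perp=(-j_2,j_1)$ and
$\ZZZ=\{\pm(1,0),\pm(0,1)\}$. For non-zero $j,k\in\ZZ^2$,
\begin{equation}\label{eq:b}
 b(e_j,e_k)=\frac{j^\perp\cdot k}{|j|^2}\,e_{j+k}.
\end{equation}

Consider curves $t\mapsto f(t)$, $t\in(0,1)$, of smooth mean-zero functions or of pairs of them. Call a
curve \emph{regular} if it is $C^1$ in time in every Sobolev norm. Call a curve of pairs \emph{null} if
$\ell_t(f(t))=0$ for all $t\in(0,1)$. By Proposition~\ref{prop:wp}(a), the curves $\omega$ and
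$\bar\theta=\theta-\sum_iw^i\sigma_i$ are regular. Spatial derivatives and the form $b$ preserve
regularity. Since $\int_0^1\ell_t(\sigma h(t))\,dt=0$ for all $h$, and $\ell_t\circ\sigma$ is continuous
in $t$, the constant curve $(0,e_k)$ is null for each $k\in\ZZZ$.

The next lemma produces new null curves. Its two parts correspond to brackets with the drift and with
the noise. Put $\DD=\pd_t-L_t$.

\begin{Lem}\label{lem:rules}
\mbox{}
\begin{itemize}
\item[(a)] If $f$ is regular, then $\ell_t(f(t))$ is $C^1$ with derivative $\ell_t(\DD f(t))$. In
particular, if $f$ is regular and null, then $\DD f$ is null.
\item[(b)] Let $M$ be a time-independent continuous linear map from smooth mean-zero functions to pairs
of them. If $f$ is regular and $f+M\theta$ is null, then $Me_k$ is null for every $k\in\ZZZ$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) Duhamel's formula gives $f(t)=J_{s,t}f(s)+\int_s^tJ_{r,t}\DD f(r)\,dr$. Applying $\ell_t$ and using
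$\ell_t\circ J_{r,t}=\ell_r$, we get $\ell_t(f(t))-\ell_s(f(s))=\int_s^t\ell_r(\DD f(r))\,dr$. The
integrand is continuous.

(b) By (a), the functions $c_0=\ell_t(f+M\bar\theta)$ and $c_i=\ell_t(M\sigma_i)$, $1\le i\le4$, are
$C^1$. With $c=(c_1,\dots,c_4)$, the hypothesis reads $c_0+c\cdot w=0$. So, for a fixed rational $s$,
\[
 c(s)\cdot w(t)=-c_0(t)-\big(c(t)-c(s)\big)\cdot w(t).
\]
The right side is differentiable at $t=s$ because $w$ is continuous. Lemma~\ref{lem:rough} gives
$c(s)=0$, and by continuity $c\equiv0$. Finally, each $e_k$ with $k\in\ZZZ$ is a linear combination of
the $\sigma_i$.
\end{proof}

Write $f\simeq\tilde f$ if $f-\tilde f$ is regular. To apply part (b) we need only keep the terms that
contain $\theta$. The equation for $\omega$ and the definition of $L_t$ give
\begin{equation}\label{eq:mod}
 \pd_t\omega\simeq g\,\pd_1\theta,\qquad
 -L_tf\simeq\big(0,\ b(f_1,\theta)\big)\quad\text{for regular }f=(f_1,f_2).
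\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
\emph{Step 1: the temperature directions.}
Let $S$ be the set of $j\ne0$ for which $(0,e_j)$ is null, so that $\ZZZ\subset S$. For $j\in S$ the
curve
\begin{equation}\label{eq:Y}
 Y_j=\DD(0,e_j)=\big(-g\,\pd_1e_j,\ \nu_2|j|^2e_j+b(\omega,e_j)\big)
\end{equation}
is null. It is also regular, as it does not involve $\theta$. So $\DD Y_j$ is null, and by
\eqref{eq:mod},
\[
 \DD Y_j\simeq g\,\big(0,\ b(\pd_1\theta,e_j)-b(\pd_1e_j,\theta)\big).
\]
By Lemma~\ref{lem:rules}(b) we may replace $\theta$ by $e_k$ here. With \eqref{eq:b}, this shows that
\[
 (j^\perp\cdot k)\Big(\frac{j_1}{|j|^2}+\frac{k_1}{|k|^2}\Big)\,(0,e_{j+k})
 \quad\text{is null for all }j\in S,\ k\in\ZZZ .
\]
For $k=\pm(0,1)$ the coefficient is non-zero whenever $j_1\ne0$. For $k=\pm(1,0)$ it is non-zero whenever
$j_2\ne0$, because then $|j_1|<|j|^2$. Thus $S$ contains every row or column of $\ZZ^2$ that meets $S$
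and does not pass through the origin. Starting from $(1,0)$ we obtain the column $j_1=1$, then all rows
$j_2\ne0$, and then all columns $j_1\ne0$. So $S=\ZZ^2\setminus\{0\}$.

It follows that $\ell_t$ vanishes on every pair of the form $(0,f_2)$. From now on we may therefore
discard the second component of any null curve.

\emph{Step 2: the vorticity directions.}
By \eqref{eq:Y}, $(e_j,0)$ is null whenever $j_1\ne0$. For such $j$, the first component of $\DD(e_j,0)$
is $\nu_1|j|^2e_j+b(\omega,e_j)+b(e_j,\omega)$. Hence
\[
 Z_j=\big(b(\omega,e_j)+b(e_j,\omega),\ 0\big)
\]
is null and regular. So $\DD Z_j$ is null, and by \eqref{eq:mod} its first component is
$g\,b(\pd_1\theta,e_j)+g\,b(e_j,\pd_1\theta)$ plus a regular curve. Lemma~\ref{lem:rules}(b) and
\eqref{eq:b} show that
\[
 k_1\,(j^\perp\cdot k)\Big(\frac1{|j|^2}-\frac1{|k|^2}\Big)\,(e_{j+k},0)
 \quad\text{is null for all }k\in\ZZZ .
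\]
Take $k=(1,0)$ and $j=(-1,m)$ with $m\ne0$. The coefficient is $m^3/(1+m^2)\ne0$, so $(e_{(0,m)},0)$ is
null as well.

We have shown that $\ell_t$ vanishes on a Fourier basis of $H$, so $\ell_t=0$ for $0<t<1$. Letting
$t\to1$ gives $\zeta=0$.
\end{proof}

\section{Mixing and Limit Theorems}\label{sec:mixing}

It remains to deduce Theorem~\ref{thm:main} from the spectral gap \eqref{eq:gap}. We use the martingale
central limit theorem in the following form, a special case of \cite[Corollary~3.1]{HH}.

\begin{Thm}\label{thm:mclt}
Let $(D_n)$ be martingale differences for a filtration $(\mathcal F_n)$, with $\sup_n\E D_n^4<\infty$.
Suppose that $n^{-1}\sum_{k=1}^n\E[D_k^2\,|\,\mathcal F_{k-1}]$ converges in probability to a constant
$\Sigma^2$. Then $n^{-1/2}\sum_{k=1}^nD_k$ converges in law to $N(0,\Sigma^2)$.
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Uniqueness and ergodicity.}
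Let $\phi\in C^1_b(H)$. By \eqref{eq:gap}, $P_t\phi\to\mu_*(\phi)$ pointwise and boundedly. Any invariant
probability measure $\mu$ therefore satisfies $\mu(\phi)=\mu(P_t\phi)\to\mu_*(\phi)$, and so
$\mu=\mu_*$. Since $C^1_b(H)$ is dense in $L^2(\mu_*)$, on which $P_t$ is a contraction, we also have
$P_tf\to\mu_*(f)$ in $L^2(\mu_*)$ for every $f$ in that space. In particular, an indicator function fixed
by some $P_t$ with $t>0$ is almost everywhere constant.

\emph{Mixing.}
For $a=2$, assertion (i) is contained in \eqref{eq:gap}. For $a=1$, normalize $\|\Phi\|_{\varsigma,1}=1$
and note that $\|\Phi\|_\varsigma\le e^{\varsigma/4}$. Put $r=e^{-\kappa t/4}\|v\|$. If $r\le1$, then
\eqref{eq:gap} and \eqref{eq:lyap} give
\[
 |P_t\Phi(v)-\mu_*(\Phi)|\le Ce^{-\gamma t/2}P_{t/2}V_\varsigma(v)
 \le2Ce^{-\gamma t/2}e^{\varsigma r\|v\|}\le2Ce^{-\gamma t/2+\varsigma\|v\|}.
\]
If $r>1$, we use $\|U_t\|\le r/2+\|U_t\|^2/(2r)$ and \eqref{eq:lyap} with $\eta=\varsigma/(2r)$. This
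gives $|P_t\Phi(v)|\le2e^{\varsigma r}$. Moreover $\|v\|-r=r(e^{\kappa t/4}-1)\ge\kappa t/4$. Hence
\[
 |P_t\Phi(v)|+|\mu_*(\Phi)|\le Ce^{\varsigma r}\le Ce^{-\varsigma\kappa t/4+\varsigma\|v\|},
\]
and (i) follows after decreasing $\gamma$.

\emph{Law of large numbers.}
For either value of $a$ we have $\Phi\in\OO_\varsigma$, and we may assume $\mu_*(\Phi)=0$. By
\eqref{eq:gap}, the function $\chi=\int_0^\infty P_t\Phi\,dt$ belongs to $\OO_\varsigma$. It satisfies
$\chi=P_t\chi+\int_0^tP_s\Phi\,ds$. By the Markov property,
\[
 M_t=\chi(U_t)-\chi(v)+S_t
\]
is therefore a martingale. By \eqref{eq:lyap} we have $\sup_t\E V_{4\varsigma}(U_t)<\infty$. So the
increments $D_n=M_n-M_{n-1}$ are bounded in $L^4$, and $S_T-M_{\lfloor T\rfloor}$ is bounded in $L^2$.
Thus $\E S_T^2=O(T)$, which proves (ii).

\emph{Central limit theorem.}
It is enough to prove (iii) with $M_n$, $n\in\mathbb N$, in place of $S_T$. By the Markov property,
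$\E[D_{n+1}^2\,|\,\mathcal F_n]=q(U_n)$, where $q(v)=\E M_1^2=\E(\chi(U_1)+S_1)^2-\chi(v)^2$. We have
\[
 (\chi(U_1)+S_1)^2=\chi(U_1)^2+2\int_0^1\Phi(U_s)\big(\chi(U_1)+S_1-S_s\big)\,ds,
\]
and the last factor has conditional expectation $\chi(U_s)$ given $\mathcal F_s$. Hence
\[
 q=P_1(\chi^2)-\chi^2+2\int_0^1P_s(\Phi\chi)\,ds\ \in\ \OO_{2\varsigma}.
\]
Let $\Sigma^2=\mu_*(q)$ and $\bar q=q-\Sigma^2$. Since $2\varsigma\le\eta_0/4$, we may apply
\eqref{eq:gap} with $\eta=2\varsigma$. For $m\le n$ it gives
\[
 \big|\E[\bar q(U_m)\bar q(U_n)]\big|=\big|\E[\bar q(U_m)P_{n-m}\bar q(U_m)]\big|
 \le Ce^{-\gamma(n-m)}\,\E V_{4\varsigma}(U_m).
\]
So $n^{-1}\sum_{k<n}q(U_k)\to\Sigma^2$ in $L^2$. Taking expectations gives $n^{-1}\E M_n^2\to\Sigma^2$,
and Theorem~\ref{thm:mclt} completes the proof.
\end{proof}

\appendix

\section{Appendix: Energy Estimates}\label{sec:app}

The arguments below are the usual ones for two-dimensional fluids. See \cite[Chapter~III]{Te} for the
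Galerkin method and for the compactness of the embedding $\XX_T\subset L^2(0,T;H)$.

The weight in the norm of $H$ absorbs the buoyancy term. Indeed, with $c=\nu_1\nu_2/g^2$, Young's and
Poincar\'e's inequalities give
$2c|g|\,\|\pd_1\theta\|_{L^2}\|\omega\|_{L^2}\le c\nu_1\|\nabla\omega\|_{L^2}^2+\nu_2\|\nabla\theta\|_{L^2}^2$.
Together with incompressibility this yields
\begin{equation}\label{eq:diss}
 2\ip{\Lambda U}U\le-\kappa\|U\|_1^2,\qquad\ip{B(U,\tilde U)}{\tilde U}=0 .
\end{equation}
The velocity has one more derivative than $\omega$, and $B$ is in divergence form. The embeddings
$H^{3/2}\subset L^\infty$ and $H^1\subset L^4$ therefore give
\begin{equation}\label{eq:Best}
 \|B(U,\tilde U)\|\le C\|U\|_{1/2}\|\tilde U\|_1,\qquad
 \|B(U,\tilde U)\|_{-1}\le C\min\big\{\|U\|_1\|\tilde U\|,\ \|U\|\,\|\tilde U\|_1\big\}.
\end{equation}
With the product rule in Sobolev spaces they also give $\|B(U,U)\|_{m-1}\le C_m\|U\|_1\|U\|_m$ for
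integers $m\ge1$.

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
\emph{Existence and (a).}
By \eqref{eq:diss}, Galerkin approximations satisfy
\[
 \frac d{dt}\|\bar U\|^2+\kappa\|\bar U\|_1^2\le2\ip{\Lambda\sigma w-B(U,\sigma w)}{\bar U}
 \le C_w(1+\|\bar U\|^2),
\]
with $C_w=0$ if $w=0$. This gives the decay in (a). With \eqref{eq:Best} it also bounds $\bar U$ in
$\XX_T$, uniformly for $v$ in bounded sets. Weak convergence in $\XX_T$ implies strong convergence in
$L^2(0,T;H)$, and by \eqref{eq:Best} the bilinear terms then converge in $L^1(0,T;H^{-1})$. So weak limit
points are solutions. For $m\ge1$ the same computation in $H^m$ gives
\[
 \frac d{dt}\|\bar U\|_m^2+\frac\kappa2\|\bar U\|_{m+1}^2\le C_{w,m}(1+\|U\|_1^2)(1+\|\bar U\|_m^2).
\]
Multiplying by $t^m$ and using Gronwall's lemma, we bound
$\sup_tt^m\|\bar U\|_m^2+\int_0^Tt^m\|\bar U\|_{m+1}^2dt$ by induction on $m$. The equation
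$\pd_t\bar U=F(U)$ now shows that $\bar U$ is continuous, and then $C^1$, in every $H^m$ for $t>0$.

\emph{Uniqueness and (b).}
By \eqref{eq:Best}, the operators $L_t:H^1\to H^{-1}$ are bounded uniformly in $t\le T$. By
\eqref{eq:diss}, \eqref{eq:Best}, interpolation and Young's inequality,
\begin{equation}\label{eq:garding}
 2\ip{L_t\rho}\rho\le-\kappa\|\rho\|_1^2+C\|U\|_1\|\rho\|_1^{1/2}\|\rho\|^{3/2}
 \le-\frac\kappa2\|\rho\|_1^2+2C_0\|U\|_1^{4/3}\|\rho\|^2 .
\end{equation}
Consequently, for $\xi\in H$ and $f\in L^2(0,T;H^{-1})$, the problem
\begin{equation}\label{eq:lin}
 \pd_t\rho=L_t\rho+f,\qquad\rho_0=\xi,
\end{equation}
has a unique solution in $\XX_T$. Its norm is at most $C(\|\xi\|+\|f\|_{L^2H^{-1}})$, with $C$ uniform
for $\bar U$ and $w$ in bounded sets. The same holds from any initial time. The bound in (b) follows from
\eqref{eq:garding}. For $\xi\in H^1$, the function $J_{s,t}\xi-\xi$ solves the linear equation with
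$f=L_t\xi$, so its norm is $O(|t-s|^{1/2})$. Strong continuity follows by density. Since $F$ is
quadratic, the difference of two solutions of the nonlinear problem solves the equation linearized at
their average. This gives uniqueness.

\emph{Proof of (c).}
By \eqref{eq:Best}, the map
\[
 (\bar U,v,w)\mapsto\big(\pd_t\bar U-F(\bar U+\sigma w),\ \bar U_0-v\big)
\]
is a continuous polynomial from $\XX_T\times H\times\Omega_T$ to $L^2(0,T;H^{-1})\times H$. Its
derivative in $\bar U$ is an isomorphism, because \eqref{eq:lin} is well posed. By the implicit function
theorem, $\bar U$ depends smoothly on $(v,w)$. Differentiating the equation shows that the derivative of
$U$ in the direction $(\xi,\int_0^\cdot h\,ds)$ solves \eqref{eq:lin} with $f=\sigma h$. Duhamel's
formula gives (c).

\emph{Proof of (d).}
Let $\rho^n$ solve \eqref{eq:lin} along $U^n=U(v_n,w)$, with initial value $\xi_n$ and $f=\sigma h$.
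Define $\rho$ in the same way from $(v,\xi)$. It suffices to show that every subsequence has a further
subsequence along which $(U^n_1,\rho^n_1)\to(U_1,\rho_1)$. The pairs $(\bar U^n,\rho^n)$ are bounded in
$\XX_1\times\XX_1$, so along a subsequence they converge weakly there and strongly in
$L^2(0,1;H\times H)$. As in the proof of existence, the limit solves the same equations with data
$(v,\xi)$, and so it equals $(\bar U,\rho)$. Along a further subsequence,
$(U^n_s,\rho^n_s)\to(U_s,\rho_s)$ strongly for some $s\in(0,1)$. By (c), applied on $[s,1]$, the pair at
time $1$ is a continuous function of the pair at time $s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
This is the usual exponential supermartingale argument; compare \cite[Lemma~5.1]{HM08} and \cite{WHZ}.
It\^o's formula gives
\[
 d\|U\|^2=\big(2\ip{\Lambda U}U+\hs\big)\,dt+2\ip U{\sigma\,dW},
\]
and \eqref{eq:H1} follows from \eqref{eq:diss}. Now fix $t$. For $s\le t$ put
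$\beta(s)=\eta e^{-\kappa(t-s)/2}$ and
\[
 N_s=\beta(s)\|U_s\|^2+\int_0^s\beta(r)\Big(\frac\kappa4\|U_r\|_1^2-\hs\Big)dr .
\]
By \eqref{eq:diss} and $\|U\|\le\|U\|_1$, the drift of $e^N$ is at most
\[
 e^N\beta\,\|U\|_1^2\Big(\frac\kappa2-\kappa+\frac\kappa4+2\eta\hs\Big)\le0 .
\]
So $e^N$ is a positive local supermartingale, and $\E e^{N_t}\le e^{N_0}$. Since
$\hs\int_0^t\beta\,dr\le1/4$, we obtain
\[
 \E\exp\Big(\eta\|U_t\|^2+\frac{\kappa\eta}4e^{-\kappa t/2}\int_0^t\|U_s\|_1^2\,ds\Big)
 \le e^{1/4}\exp(\eta e^{-\kappa t/2}\|v\|^2).
\]
This contains \eqref{eq:lyap}. It also gives \eqref{eq:jac}, because
$pC_0x^{4/3}\le\frac{\kappa\eta}4e^{-\kappa/2}x^2+C(\eta,p)$ for $x\ge0$.
\end{proof}

{\footnotesize
\begin{thebibliography}{FGRT15}

\bibitem[Bha82]{Bh} R.~N. Bhattacharya, \emph{On the functional central limit theorem and the law of the
iterated logarithm for Markov processes}, Z. Wahrsch. Verw. Gebiete \textbf{60} (1982), 185--201.

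\bibitem[BH91]{BH} N.~Bouleau and F.~Hirsch, \emph{Dirichlet forms and analysis on Wiener space},
de Gruyter, 1991.

\bibitem[EM01]{EM} W.~E and J.~C. Mattingly, \emph{Ergodicity for the Navier--Stokes equation with
degenerate random forcing: finite-dimensional approximation}, Comm. Pure Appl. Math. \textbf{54} (2001),
1386--1402.

\bibitem[FGRT15]{FGRT} J.~F\"oldes, N.~Glatt-Holtz, G.~Richards and E.~Thomann, \emph{Ergodic and mixing
properties of the Boussinesq equations with a degenerate random forcing}, J. Funct. Anal. \textbf{269}
(2015), 2427--2504; arXiv:1311.3620.

\bibitem[GL78]{GL} M.~I. Gordin and B.~A. Lif\v{s}ic, \emph{Central limit theorem for stationary Markov
processes}, Dokl. Akad. Nauk SSSR \textbf{239} (1978), 766--767.

\bibitem[HM06]{HM06} M.~Hairer and J.~C. Mattingly, \emph{Ergodicity of the 2D Navier--Stokes equations
with degenerate stochastic forcing}, Ann. of Math. \textbf{164} (2006), 993--1032.

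\bibitem[HM08]{HM08} M.~Hairer and J.~C. Mattingly, \emph{Spectral gaps in Wasserstein distances and the
2D stochastic Navier--Stokes equations}, Ann. Probab. \textbf{36} (2008), 2050--2091.

\bibitem[HM11]{HM11} M.~Hairer and J.~C. Mattingly, \emph{A theory of hypoellipticity and unique
ergodicity for semilinear stochastic PDEs}, Electron. J. Probab. \textbf{16} (2011), 658--738.

\bibitem[HH80]{HH} P.~Hall and C.~C. Heyde, \emph{Martingale limit theory and its application}, Academic
Press, 1980.

\bibitem[HH01]{HeHe} H.~Hennion and L.~Herv\'e, \emph{Limit theorems for Markov chains and stochastic
properties of dynamical systems by quasi-compactness}, Lecture Notes in Math. 1766, Springer, 2001.

\bibitem[KNS20]{KNS} S.~Kuksin, V.~Nersesyan and A.~Shirikyan, \emph{Exponential mixing for a class of
dissipative PDEs with bounded degenerate noise}, Geom. Funct. Anal. \textbf{30} (2020), 126--187.

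\bibitem[LL26]{LL} R.~Liu and K.~Lu, \emph{Spectral gap for the three-dimensional damped cubic wave
equation with degenerate noise}, arXiv:2608.28459.

\bibitem[LLS26]{LLS} R.~Liu, K.~Lu and L.~Shi, \emph{Polynomial mixing for the 3D damped cubic nonlinear
Schr\"odinger equation with degenerate noise}, arXiv:2609.08645.

\bibitem[MP06]{MP} J.~C. Mattingly and \'E.~Pardoux, \emph{Malliavin calculus for the stochastic 2D
Navier--Stokes equation}, Comm. Pure Appl. Math. \textbf{59} (2006), 1742--1790.

\bibitem[PZZ24]{PZZ} X.~Peng, J.~Zhai and T.~Zhang, \emph{Ergodicity for 2D Navier--Stokes equations
with a degenerate pure jump noise}, preprint, 2024.

\bibitem[PSR26]{PSR} S.~Punshon-Smith and T.~Rosati, \emph{Unique ergodicity of projective cocycles over
the 2D stochastic Navier--Stokes equations}, arXiv:2609.01697.

\bibitem[Tem01]{Te} R.~Temam, \emph{Navier--Stokes equations: theory and numerical analysis}, AMS
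Chelsea, 2001.

\bibitem[WHZ26]{WHZ} X.~Wang, J.~Huang and J.~Zhang, \emph{Large deviation principle for occupation
measures of the 2D stochastic Boussinesq equations with highly degenerate noise}, arXiv:2611.40466.

\end{thebibliography}
}

\end{document}
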